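\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dom}{dom}

\title{Fra\"iss\'e's construction\\ with a single partial arrow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Caramello's categorical
Fra\"iss\'e theorem. It needs no hypothesis on monomorphisms, and it
yields uniqueness when only one of the two chains is continuous.
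\end{abstract}

\section{A short proof of the categorical Fra\"iss\'e theorem}

This section is devoted to the main theorem of \cite{Car} (Theorem 1.5 of
the arXiv version), which extends a theorem of Droste and G\"obel
\cite{DG} by means of Kubi\'s's Fra\"iss\'e sequences \cite{Kub}. Most of
the original proof is spent on uniqueness and ultrahomogeneity. There, as
in the related theorems of \cite{Kub} and \cite{DL}, an isomorphism is
built together with its inverse by intertwining two chains. We build one
arrow only. Homogeneity of its domain forces it to be injective, so it is
enough to make it surjective, and no identities have to be carried through
the limit stages. For existence we keep Kubi\'s's idea, and we prove
everything that we use. Remarks \ref{rem:compare} and \ref{rem:credit}
give a closer comparison with earlier work.

We begin with the terminology, which is that of \cite{Car}. Throughout,
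$\kappa$ is an infinite regular cardinal and $\cC$ is a full subcategory
of a locally small category $\cD$.

\begin{definition}
The category $\cC$ has the \emph{amalgamation property} (AP) if every span
$b\leftarrow a\to c$ in $\cC$ can be completed to a commutative square in
$\cC$. It has the \emph{joint embedding property} (JEP) if any two of its
objects have arrows to a common object of $\cC$.

A family $\cF$ of arrows of $\cC$, with family of domains $\Dom(\cF)$, is
\emph{dominating} if every object of $\cC$ has an arrow to a member of
$\Dom(\cF)$, and for every arrow $f$ of $\cC$ with domain in $\Dom(\cF)$
there is an arrow $g$ of $\cC$ with $gf\in\cF$.
\end{definition}

\begin{definition}
Let $a,b$ range over $\cC$. An object $u$ of $\cD$ is
\begin{itemize}
\item \emph{$\cC$-universal} if every $a$ has an arrow to $u$;
\item \emph{$\cC$-homogeneous} if for all $e:a\to b$ and $x:a\to u$ there
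is $y:b\to u$ with $ye=x$;
\item \emph{$\cC$-ultrahomogeneous} if for all $e:a\to b$, $x:a\to u$ and
$y:b\to u$ there is an automorphism $\theta$ of $u$ with $\theta x=ye$.
\end{itemize}
We omit the prefix $\cC$ from now on.
\end{definition}

A \emph{chain} of length $\lambda$, or $\lambda$-chain, is a functor on
the ordinal $\lambda$; we write its arrows as $u_i^j:u_i\to u_j$. The
category $\cC$ is \emph{$\kappa$-bounded} if each of its chains of length
less than $\kappa$ has a cocone in $\cC$. A chain in $\cC$ is
\emph{continuous} if $(u_i^j)_{i<j}$ is a colimit cocone in $\cC$ for
every limit index $j$. By fullness, this includes the case where these
cocones are colimits in $\cD$. The colimits in $\cD$ of $\kappa$-chains in
$\cC$ form a full subcategory $\cD_\kappa$, and those of continuous
$\kappa$-chains form a full subcategory $\cD_\kappa^c$.

An object $a$ is \emph{$\kappa$-small} in $\cD$ if
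$\mathrm{Hom}_{\cD}(a,-)$ preserves colimits of $\kappa$-chains. Suppose
that every object of $\cC$ is $\kappa$-small, and let
$(\iota_i:u_i\to u)_{i<\kappa}$ be the colimit in $\cD$ of a chain in
$\cC$. The description of directed colimits of sets gives, for $a\in\cC$:
\begin{itemize}
\item[(S1)] every arrow $a\to u$ factors through $\iota_i$ for all large $i$;
\item[(S2)] if $s,t:a\to u_i$ and $\iota_is=\iota_it$, then
$u_i^js=u_i^jt$ for all large $j$.
\end{itemize}
Since $\kappa$ is regular, it follows that
\begin{itemize}
\item[(S3)] a cocone with vertex $u$, on a diagram in $\cC$ whose index
category has fewer than $\kappa$ arrows, factors through a cocone with
vertex some $u_j$.
\end{itemize}
Indeed, (S1) lifts all the legs to one $u_i$, and (S2) makes all the
required triangles commute at one later stage.

The only recursion we need is the Rasiowa--Sikorski lemma. Call a poset
\emph{$\kappa$-closed} if every non-empty, weakly increasing sequence of
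length less than $\kappa$ has an upper bound. Call a subset \emph{dense}
if every element of the poset lies below one of its members.

\begin{lemma}\label{RS}
Given an element $p$ of a $\kappa$-closed poset and at most $\kappa$ dense
subsets, some totally ordered subset contains $p$ and meets all of them.
\end{lemma}

\begin{proof}
Index the dense sets $E_\alpha$ by an ordinal at most $\kappa$. Choose in
turn $p_\alpha\in E_\alpha$ above $p$ and above all $p_\beta$ with
$\beta<\alpha$.
\end{proof}

\begin{theorem}\label{main}
Suppose that every object of $\cC$ is $\kappa$-small in $\cD$.
\begin{itemize}
\item[\rm(i)] Let $\cC$ be non-empty and $\kappa$-bounded, with AP, JEP
and a dominating family $\cF$ such that $|\cF|\le\kappa$. If every
$\kappa$-chain in $\cC$ has a colimit in $\cD$, then $\cD_\kappa$ contains
a homogeneous universal object.
\item[\rm(ii)] Let $u\in\cD_\kappa^c$ and $v\in\cD_\kappa$ be homogeneous.
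For all $a\in\cC$, $x:a\to u$ and $y:a\to v$, there is an isomorphism
$\theta:u\to v$ with $\theta x=y$. In particular $u$ is ultrahomogeneous,
and every homogeneous universal object of $\cD_\kappa$ is isomorphic to $u$.
\item[\rm(iii)] If $\cD_\kappa$ contains a homogeneous universal object,
then $\cC$ has AP and JEP.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Order by extension the chains $w$ in $\cC$ of length less than
$\kappa$ whose objects lie in $\Dom(\cF)$. Taking unions shows that this
poset is $\kappa$-closed. For $(i,f)\in\kappa\times\cF$, let $E_{i,f}$
consist of the chains of length greater than $i$ such that
\[
\text{if }\dom f=w_i,\text{ then }w_i^k=gf\text{ for some $k$ and $g$.}
\]
This set is dense. Any $w$ has a cocone, whose vertex may be taken in
$\Dom(\cF)$. Append copies of that vertex, joined by identities, so that
the chain has a last term $w_k$ with $k\ge i$. If $\dom f=w_i$, use AP to
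find $g,h$ with $gf=hw_i^k$ and with codomain in $\Dom(\cF)$, and append
$h$ as $w_k^{k+1}$.

Lemma \ref{RS} gives a totally ordered set meeting every $E_{i,f}$. Its
union is a $\kappa$-chain, because $\cF\ne\emptyset$. Let
$(\iota_i:u_i\to u)$ be its colimit. Given $e:a\to b$ in $\cC$ and
$x:a\to u$, write $x=\iota_is$ by (S1), and find $t,f$ with $te=fs$ by AP.
After composing $t$ and $f$ with a further arrow we have $f\in\cF$, so
$u_i^k=gf$ for some $k$ and $g$. Then $(\iota_kgt)e=\iota_kgfs=x$, and $u$
is homogeneous. For any $a\in\cC$, JEP gives arrows $a\to c\leftarrow u_0$
in $\cC$, and $\iota_0$ extends to $c$. Thus $u$ is universal.

\medskip
(ii) Let $(\iota_i:u_i\to u)$ and $(\eta_j:v_j\to v)$ be colimits of
$\kappa$-chains in $\cC$, the first chain being continuous. A
\emph{partial arrow} is a pair $(i,p)$ with $i<\kappa$ and $p:u_i\to v$
arbitrary. Put $(i,p)\le(l,q)$ if $i\le l$ and $qu_i^l=p$.

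\emph{This poset is $\kappa$-closed.} Take an increasing sequence
$(i_\alpha,p_\alpha)$ of length less than $\kappa$, and let
$i=\sup i_\alpha<\kappa$. If the supremum is attained, the sequence has a
greatest term. Otherwise $u_i$ is the colimit in $\cC$ of the
$u_{i_\alpha}$. By (S3) the cocone $(p_\alpha)$ factors through a cocone
in $\cC$, hence through $u_i$, and this gives an upper bound.

\emph{For each $j<\kappa$, the set}
\[
E_j=\{(l,q): l\ge j\text{ and $\eta_j$ factors through $q$}\}
\]
\emph{is dense.} Given $(i,p)$, write $p=\eta_kf$ with $k\ge j$. Since $u$
is homogeneous, $\iota_i$ extends along $f$ to an arrow $v_k\to u$. Write
that arrow as $\iota_lg$ with $l\ge i,j$. By (S2), for $l$ large enough we
may assume $gf=u_i^l$. Since $v$ is homogeneous, there is $q$ with
$qg=\eta_k$:
\[
\xymatrix@C=3.5em{
u_i \ar[r]^{u_i^l} \ar[d]_{f} & u_l \ar@{-->}[d]^{q}\\
v_k \ar[r]_{\eta_k} \ar@{-->}[ur]^{g} & v }
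\]
Then $qu_i^l=\eta_kf=p$ and $\eta_j=qgv_j^k$, so $(i,p)\le(l,q)\in E_j$.

Now write $x=\iota_{i_0}s$, and use the homogeneity of $v$ to choose
$p_0:u_{i_0}\to v$ with $p_0s=y$. By Lemma \ref{RS}, some totally ordered
set of partial arrows contains $(i_0,p_0)$ and meets every $E_j$. It is a
cocone on a cofinal subchain of $(u_i)$, so it induces an arrow
$\theta:u\to v$. We have $\theta x=y$, and for each $j$ there is
$h_j:v_j\to u$ with $\theta h_j=\eta_j$.

\emph{If $b\in\cC$ and $z,z':b\to u$ satisfy $\theta z=\theta z'$, then
$z=z'$.} Write $z=\iota_it$, $z'=\iota_it'$ and $\theta\iota_i=\eta_kf$.
By (S2), for $k$ large enough we may assume $ft=ft'$. Homogeneity of $u$
gives $h$ with $\iota_i=hf$, whence $z=hft=hft'=z'$.

Cancelling $\theta$ in $\theta h_kv_j^k=\theta h_j$ shows that the $h_j$
form a cocone. The induced arrow $\psi:v\to u$ satisfies $\theta\psi=1_v$.
Cancelling $\theta$ in $\theta\psi\theta\iota_i=\theta\iota_i$ for each
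$i$ gives $\psi\theta=1_u$. So $\theta$ is an isomorphism.

Ultrahomogeneity is the case $v=u$. If $v$ is universal, take $x=\iota_0$
and any $y:u_0\to v$ to obtain $u\cong v$.

\medskip
(iii) Let $u\in\cD_\kappa$ be homogeneous and universal. Any pair of
objects of $\cC$ has a cocone with vertex $u$. So has any span
$b\xleftarrow{f}a\xrightarrow{g}c$ in $\cC$: choose $x:b\to u$ and extend
$xf$ along $g$. By (S3), both diagrams have cocones in $\cC$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains Theorem 1.5 of \cite{Car}. The latter assumes
in addition that the arrows of $\cD_\kappa^c$ are monic in (ii) and that
those of $\cD_\kappa$ are monic in (iii), and it asserts uniqueness only
within $\cD_\kappa^c$.

We have made explicit three conventions on which the proof in \cite{Car}
also relies. None can be omitted, even for $\kappa=\omega$ with all arrows
monic. First, if $\cC$ is empty then so is $\cD_\kappa$. Second, the
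embedding must be full: if $\cD$ is the monoid $(\mathbb N,+)$ and $\cC$
is its trivial submonoid, the only object is $\omega$-small, homogeneous
and universal, but not ultrahomogeneous. Third, smallness must remain in
force in (iii): let $\cC$ be the disjoint union of the poset $\omega$ and
a point, and obtain $\cD$ by adding a top element. The top is a
homogeneous universal object of $\cD_\omega$, yet JEP fails.
\end{remark}

\begin{remark}\label{rem:compare}
The proof in \cite{Car} translates objects into Fra\"iss\'e sequences and
back, and quotes \cite{Kub} for existence and for the converse. Its
central recursion, like that of \cite[Theorem 3.2]{DL}, produces two
cofinal subchains and two natural transformations, subject to two families
of triangle identities. Naturality and the identities have to be recovered
at every limit ordinal, using the continuity of both chains. A further
argument then leads from terms of the chains to arbitrary objects of $\cC$.

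In the proof above, a stage of the construction is one arrow $u_i\to v$,
subject to no condition. At a limit ordinal there is nothing to check
beyond the existence of an extension. This is why the chain of $v$ can be
arbitrary; even for the chain of $u$, the uniqueness clause of the
colimits at limit indices is never used. Under the hypotheses of
\cite{Car} the cancellation paragraph can be deleted too, since $\theta$
is then monic in $\cD_\kappa^c$, which contains $\cC$.
\end{remark}

\begin{remark}\label{rem:credit}
Part (i) is not new in substance. It condenses Theorem 3.7 and
Propositions 3.1 and 3.2 of \cite{Kub}, where the possibility of a Baire
category argument is also pointed out. A general framework for such
generic constructions is given in the appendix of \cite{Vas}.

The closest antecedent of (ii) is Kubi\'s's cofinality theorem \cite{Kub},
which under AP maps a continuous chain into a Fra\"iss\'e sequence. What
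we add is that this one-sided construction can be steered to give an
isomorphism. For classes of structures it is classical to obtain the
isomorphism as a union of partial maps (see \cite{Kos} for a recent
account), but that argument relies on ranges, inverses and unions of
embeddings, which are not available here. Uniqueness without monicity is
known for sequences \cite{Kub} and for accessible categories with directed
colimits \cite{Ros,DL}. We do not know an earlier statement in which only
one of the chains is continuous.
\end{remark}

\section{The topos-theoretic application}

The main application to geometric theories in \cite{Car}, Theorem 2.7
there, rests on a categoricity theorem quoted from \cite{Car2}. For
completeness we derive it directly from Lemma \ref{RS}. The argument is
the classical one for atomic models, which \cite{Car2} adapts to geometric
logic, and we claim no novelty for it.

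Let $\cC$ be a small non-empty category with AP and JEP. By AP the
non-empty sieves form a topology $J_{at}$ on $\cC^{\mathrm{op}}$; put
$\cE=\Sh(\cC^{\mathrm{op}},J_{at})$. An \emph{atom} is an object with
exactly two subobjects.

\begin{lemma}\label{atoms}
Every object of $\cE$ is a union of atoms, the terminal object is an atom,
and every arrow between atoms is an epimorphism.
\end{lemma}

\begin{proof}
A subfunctor $S$ of a sheaf $X:\cC\to\Set$ is a sheaf exactly when it
contains every element that lies in it locally. For $J_{at}$, this says
that $X(f)(x)\in S(d)$ implies $x\in S(c)$, for all $f:c\to d$. The
subobjects of $X$ are therefore the unions of connected components of its
category of elements, and the components are atoms. For $X=1$ that
category is $\cC$, which is connected by JEP. Finally, an arrow between
atoms has non-zero image, so its image is the whole codomain.
\end{proof}

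We use the standard properties of classifying toposes
\cite[Section D3.1]{El}. A geometric theory classified by $\cE$ has a
universal model $U$ in $\cE$, in which exactly the provable geometric
sequents hold. Each of its models in $\Set$ is isomorphic to $m(U)$ for a
functor $m:\cE\to\Set$ preserving finite limits and all small colimits.
The theory is \emph{complete} if each geometric sentence is provably
equivalent to exactly one of $\top$ and $\bot$. It is \emph{countably
categorical} if any two of its models in $\Set$ with at most countably
many elements in total are isomorphic.

\begin{theorem}\label{topos}
Every geometric theory classified by $\cE$ is complete and countably
categorical.
\end{theorem}

\begin{proof}
A sentence is interpreted in $U$ by a subobject of the atom $1$, which
gives completeness.

Let $M=m(U)$ and $N=n(U)$ be countable. Take finite tuples $s$ from $M$
and $t$ from $N$ of the same sorts, and let $X$ be the corresponding
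product of sorts of $U$. Call $(s,t)$ \emph{matched} if $s\in m(A)$ and
$t\in n(A)$ for some atom $A\subseteq X$. The empty tuples are matched,
since $1$ is an atom. Every subobject of $X$ contains $A$ or is disjoint
from it, so matched tuples satisfy the same atomic formulas.

Let $(s,t)$ be matched by $A$, and let $e\in m(Y)$ for a sort $Y$ of $U$.
As $m$ preserves unions, $(s,e)\in m(B)$ for an atom
$B\subseteq X\times Y$. This atom meets $A\times Y$, so it is contained in
it, and the projection $B\to A$ is epic by Lemma \ref{atoms}. Hence
$(t,e')\in n(B)$ for some $e'$. The same holds with $M$ and $N$ exchanged.

Order the matched pairs by prolongation. We have shown that the pairs
mentioning a given element of $M$, or of $N$, form a dense set. Lemma
\ref{RS} with $\kappa=\omega$ gives a correspondence between all of $M$
and all of $N$ that preserves and reflects atomic formulas, equalities
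included. This is an isomorphism.
\end{proof}

\begin{remark}
To recover Theorem 2.7 of \cite{Car}, let $\mathbb T$ be a theory of
presheaf type that has a model in $\Set$ and whose finitely presentable
models satisfy AP and JEP. Take for $\cC$ a skeleton of the category of
these models. It is non-empty, because every model is a filtered colimit
of finitely presentable ones. The theory of homogeneous $\mathbb T$-models,
as defined in \cite{Car}, is classified by $\cE$, and so is every theory
Morita-equivalent to it.
\end{remark}

\end{document}
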